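\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{hyperref}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Psh}{\mathcal{S}^{\sB^{\mathit{op}}}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\HoSh}{\operatorname{HoSh}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\too}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

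\title[Parametrized spaces and locally constant homotopy sheaves]
{A direct proof that parametrized spaces model locally constant
homotopy sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Shulman's theorem identifying the homotopy
  theory of spaces over $B$ with that of locally constant homotopy
  sheaves on $B$.  The main point is that a map into a simplicial
  complex locally has small image, and the maps with small image
  deform to the constant maps.  This replaces the appeal to Lurie's
  theory of sheaves on paracompact spaces.  We need only assume that
  the open subsets of $B$ have the homotopy type of CW complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A covering space can be recovered from its sheaf of sections, and the
sheaves which arise in this way are the locally constant ones.
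Shulman~\cite{shulman} proved the corresponding statement in homotopy
theory.  A fibration over $B$ has a \emph{space} of sections over each
open set, and these spaces form a homotopy sheaf.  His theorem says that
\begin{quote}
  \emph{taking sections embeds the homotopy theory of spaces over $B$
  fully and faithfully in that of homotopy sheaves on $B$, with the
  locally constant homotopy sheaves as its essential image.}
\end{quote}
He assumes that $B$ is a `good ancestor': a compactly generated,
Hausdorff, locally contractible space whose open subsets are paracompact
and have the homotopy type of CW complexes.  Our purpose is to give a
simpler proof.  It applies to any compactly generated $B$ whose open
subsets have the homotopy type of CW complexes
(Theorem~\ref{thm:main}).

The first thing to check is that the sections of a product $B\times T$
form the constant homotopy sheaf on $T$.  This is harder than it looks.
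Homotopy sheaves are defined here by descent for open covers, not
hypercovers, and so their equivalences cannot be detected on stalks.
Stalks fail to detect them already on the Hilbert cube
\cite[6.5.4.8]{htt}, which is a good ancestor.  Our solution is to take
$T$ to be a simplicial complex and to insert one presheaf between the
constant maps and all maps:
\[
  T \too \{f\colon V\to T \mid f(V)\text{ lies in an open star}\}
  \too \Map(V,T).
\]
The first arrow is a homotopy equivalence for each nonempty $V$, by an
explicit formula.  The second is an inclusion which locally hits every
singular simplex, and such an inclusion is built directly out of
covering sieves.  Given this, we show that a locally constant homotopy
sheaf is recovered from the path fibration of its realization.  Full
faithfulness then follows from a triangle identity.

We proceed in the following order.  Sections~\ref{sec:point-set}
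and~\ref{sec:param} contain what we need about spaces, and
\S\ref{sec:sheaves} what we need about simplicial presheaves.  In
\S\ref{sec:constant} we treat products as just described, and in
\S\ref{sec:main} we prove the theorem.  Shulman also states it for a
second model of homotopy sheaves, due to Intermont and
Johnson~\cite{ij}, and for sectioned spaces; we obtain these forms in
\S\ref{sec:variants}.  We do not revisit his separate results on base
change and on actions of loop spaces.

The proof in~\cite{shulman} passes through the model structure
of~\cite{ij}.  It reaches simplicial presheaves by quoting Lurie's
theorem that, over a paracompact base, \emph{every} homotopy sheaf is
recovered from its realization~\cite[\S\S7.1.3--7.1.4]{htt}.  It also
quotes the local-to-global theorem for quasifibrations~\cite{dt}.  A
later and more general proof is in~\cite[A.1.15 and A.4.19]{ha}.  That
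one uses descent in $\infty$-topoi and an $\infty$-categorical
Seifert--van Kampen theorem, and to apply it one must compute the shapes
of the open subsets of $B$, by~\cite[\S7.1]{htt} or by the homotopy
invariance results of~\cite[\S A.2]{ha}.  To\"en~\cite{toen} and Haine,
Porta and Teyssier~\cite{hpt} prove analogous theorems for hypersheaves.
There stalks do detect equivalences, and the difficulty above does not
arise.

Our proof of Theorem~\ref{thm:main} uses none of these results, and no
partitions of unity.  We assume only standard facts about model
categories, weak equivalences and Hurewicz fibrations; each passage from
local to global is proved in the text.  The framework, and the idea of
comparing a locally constant object with its fibrant replacement one
open set at a time, come from~\cite{shulman}.  The lemmas of
\S\S\ref{sec:point-set}--\ref{sec:sheaves} are forms of known facts,
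and are credited where they occur.  What we believe to be new is the
argument of \S\ref{sec:constant}, whose formula we borrow from
Milnor~\cite{milnor}, and the resulting route to the theorem.

\section{Point-set preliminaries}
\label{sec:point-set}

We follow the conventions of~\cite{ms,shulman}.  All constructions take
place in the category $\sK$ of $k$-spaces, and \emph{base spaces} are in
addition weak Hausdorff, that is, compactly generated.  For a map
$g\colon A\to B$ of base spaces, the pullback functor
$g^*\colon\sK/B\to\sK/A$ then has a right adjoint
\cite[\S\S1.3, 2.1]{ms}, so it preserves colimits.  When $A$ is a
subspace we write $X_A$ for $g^*X$.

Weak homotopy equivalences are called \textbf{$q$-equivalences} and
Hurewicz fibrations are called \textbf{$h$-fibrations}.  We use the
gluing lemma in its usual form: $q$-equivalences are preserved by
coproducts, by pushouts along Hurewicz cofibrations, and by colimits of
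sequences of Hurewicz cofibrations~\cite[\S5.4]{ms}.  The next fact is
also classical~\cite{mccord,may:weq}, but its proof is short enough to
include.

\begin{lemma}\label{lem:local}
  Let $f\colon X\to Y$ be a map, and let $\sU$ be an open cover of $Y$
  closed under binary intersections.  If $f^{-1}V\to V$ is a
  $q$-equivalence for all $V\in\sU$, then $f$ is a $q$-equivalence.
\end{lemma}
\begin{proof}
  Recall from~\cite[\S9.6]{may:concise} that $f$ is a $q$-equivalence if
  and only if, for every $n\ge0$ and $g\colon D^n\to Y$, every pair
  consisting of a map $\ell\colon S^{n-1}\to X$ and a homotopy
  $h\colon g|_{S^{n-1}}\simeq f\ell$ extends over $D^n$; moreover, it
  suffices to test this when $h$ is constant.

  Given such data with $h$ constant, triangulate $D^n$ so finely that
  $g$ maps each closed simplex $\rho$ into some $U_\rho\in\sU$.  Put
  $V_\tau=\bigcap_{\rho\supset\tau}U_\rho\in\sU$.  Then
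  $g(\tau)\subset V_\tau$, and $V_{\tau'}\subset V_\tau$ whenever
  $\tau'\subset\tau$.  We extend $(\ell,h)$ over the simplices in order
  of dimension, subject to $\ell(\tau)\subset f^{-1}V_\tau$ and
  $h(\tau\times I)\subset V_\tau$.  These conditions hold on $S^{n-1}$,
  and each extension exists by the same criterion applied to
  $f^{-1}V_\tau\to V_\tau$.
\end{proof}

\section{Locally trivial parametrized spaces}
\label{sec:param}

We give $\sK$ the \textbf{$m$-model structure} of Cole~\cite{cole}.  It
is a monoidal model structure with the $q$-equivalences as weak
equivalences, the $h$-fibrations as fibrations, and the spaces of the
homotopy type of CW complexes as cofibrant objects; relative CW
complexes are cofibrations.  It induces a model structure on $\sK/B$,
with homotopy category $\Ho_q(\sK/B)$.  As a fibrant replacement of
$p\colon X\to B$ we use the path fibration
\[
  RX=\{(\gamma,x)\in B^I\times X\mid \gamma(0)=p(x)\}\too B,
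  \qquad(\gamma,x)\mapsto\gamma(1),
\]
into which $X$ maps by constant paths.

A base space is \textbf{hereditarily $m$-cofibrant} if each of its open
subsets has the homotopy type of a CW complex.  Good ancestors have this
property by definition.  So do metric ANRs, and in particular locally
compact CW complexes~\cite[5.2.1 and A.6.4]{fp}.

\begin{defn}
  A map over $B$ is a \textbf{universal $q$-equivalence} if its pullback
  along every map of base spaces $A\to B$ is a $q$-equivalence.  A space
  $X$ over $B$ is \textbf{trivial over} an open set $U$ if there is a
  universal $q$-equivalence $U\times T\to X_U$ over $U$ for some space
  $T$.  It is \textbf{locally trivial} if such sets $U$ cover $B$.
\end{defn}

Fiberwise homotopy equivalences are universal $q$-equivalences, and any
pullback of a locally trivial space is locally trivial.  We want to know
that fibrant replacement does not change a locally trivial space over any
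open set.  Results of this type go back to Dold and Thom~\cite{dt}; see
also~\cite{vokrinek}.  We will get ours from the familiar argument for
the homotopy invariance of bundles.

\begin{lemma}\label{lem:cylinder}
  If $Z\to A\times I$ is locally trivial, then the inclusions of
  $Z_{A\times\{0\}}$ and $Z_{A\times\{1\}}$ in $Z$ are $q$-equivalences.
\end{lemma}
\begin{proof}
  By symmetry we need only treat the first.  Consider the open sets
  $W\subset A$ for which there is an $\varepsilon\in(0,1)$ such that $Z$
  is trivial over $W\times J$ for every relatively open interval
  $J\subset I$ of length at most $2\varepsilon$.  They are closed under
  binary intersections, and they cover $A$ because $I$ is compact.  By
  Lemma~\ref{lem:local} we may assume that $A$ itself is such a set.

  Write $Z_J$ for $Z_{A\times J}$.  If $J$ is as above and $J'\subset J$
  is a nonempty interval, possibly a point, then $Z_{J'}\to Z_J$ is a
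  $q$-equivalence, by comparison with
  $A\times J'\times T\to A\times J\times T$.  This applies in particular
  to $Z_{\{0\}}\to Z_{[0,\varepsilon)}$.  Now let
  $\varepsilon\le t\le1$ and $J=(t-\varepsilon,t+\varepsilon)\cap I$.
  The inclusion $Z_{[0,t)}\to Z_{[0,t)\cup J}$ is the identity over
  $[0,t)$ and over $[0,t)\cap J$, and over $J$ it is the $q$-equivalence
  $Z_{(t-\varepsilon,t)}\to Z_J$.  It is therefore a $q$-equivalence by
  Lemma~\ref{lem:local}.  Taking $t=\varepsilon,2\varepsilon,\dots$, we
  reach $Z$ in finitely many steps.
\end{proof}

\begin{prp}\label{prp:path}
  If $p\colon X\to B$ is locally trivial, then $X_U\to(RX)_U$ is a
  $q$-equivalence for every open $U\subset B$.
\end{prp}
\begin{proof}
  Let $A=\{\gamma\in B^I\mid\gamma(1)\in U\}$, and let
  \[
    Z=\{(\gamma,t,x)\in A\times I\times X\mid\gamma(t)=p(x)\}
  \]
  be the pullback of $X$ along the evaluation map $A\times I\to B$.
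  Define a homotopy $i_t\colon X_U\to Z$ by
  $i_t(x)=(\mathrm{const}_{p(x)},t,x)$.  Shrinking each path to its
  endpoint shows that $i_1\colon X_U\to Z_{A\times\{1\}}$ is a homotopy
  equivalence.  By Lemma~\ref{lem:cylinder}, $i_1\colon X_U\to Z$ is a
  $q$-equivalence, and hence so is $i_0\colon X_U\to Z$.  By the same
  lemma, so is $i_0\colon X_U\to Z_{A\times\{0\}}=(RX)_U$.
\end{proof}

\section{Homotopy sheaves and their realizations}
\label{sec:sheaves}

Let $\sB$ be the poset of open subsets of a base space $B$, and $\Psh$
the category of simplicial presheaves on it.  We write $yU$ for the
presheaf represented by $U$.  In the \emph{projective} model structure
the weak equivalences and fibrations are objectwise, and the maps
$yU\times\partial\Delta^n\to yU\times\Delta^n$ generate the cofibrations.

A \textbf{covering sieve} of $U$ is a family $\Sigma$ of open sets which
has union $U$ and is closed under passing to open subsets.  (The empty
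family is a covering sieve of $\emptyset$.)  We regard $\Sigma$ as a
subpresheaf of $yU$.  The \textbf{homotopy sheaf model structure} is the
left Bousfield localization of the projective structure at all the
inclusions $\Sigma\subset yU$.  We call its weak equivalences
\textbf{local equivalences}, its fibrant objects \textbf{homotopy
sheaves}, and its homotopy category $\HoSh(B)$.  The word `cofibrant'
always refers to the projective structure.

We need three general facts about this localization;
see~\cite[Chs.~3--4]{hirschhorn} and~\cite{dhi}.
\begin{itemize}
\item A local equivalence between homotopy sheaves is an objectwise
  equivalence.
\item A left Quillen functor on the projective structure remains left
  Quillen after localizing, provided that it carries a cofibrant
  approximation of each $\Sigma\subset yU$ to a weak equivalence.
\item The local equivalences are also the weak equivalences of a
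  simplicial model structure, the \emph{injective} one, whose
  cofibrations are all the monomorphisms.
\end{itemize}

For $U$ open, write $F_U$ for the restriction of a presheaf $F$ to the
open subsets of $U$.  Both restriction and its left adjoint, extension
by the empty set, preserve colimits, objectwise equivalences,
representables and covering sieves.  So restriction is both left and
right Quillen, and it preserves cofibrant objects, homotopy sheaves and
local equivalences.

The following two tests for a local equivalence are standard; compare
\cite[Appendix~A]{dhi}.

\begin{lemma}\label{lem:tests}
  A map $F\to G$ in $\Psh$ is a local equivalence in each of the
  following cases.
  \begin{enumerate}
  \item It is an inclusion, and for every open $V$ and every simplex $s$
    of $G(V)$, the open sets $W\subset V$ with $s|_W\in F(W)$ cover
    $V$.\label{item:dense}
  \item There is a covering sieve $\Sigma$ of $B$ such that
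    $F(V)\to G(V)$ is a weak equivalence for every nonempty
    $V\in\Sigma$.\label{item:sieve}
  \end{enumerate}
\end{lemma}
\begin{proof}
  For~\ref{item:dense}, well-order the pairs $(V,s)$ so that the
  dimension of $s$ never decreases, and adjoin them to $F$ one at a
  time.  Suppose we have reached $F'\subset G$ and are to adjoin an
  $n$-simplex $s$ of $G(V)$.  Then
  $\Sigma=\{W\subset V\mid s|_W\in F'(W)\}$ is a covering sieve of $V$.
  Since $F'$ contains all simplices of lower dimension, for each
  $W\subset V$ not in $\Sigma$ the simplex $s|_W$ is nondegenerate and
  has its boundary in $F'(W)$.  Thus adjoining $s$ is a pushout along
  \[
    (\Sigma\times\Delta^n)\cup(yV\times\partial\Delta^n)\too
    yV\times\Delta^n.
  \]
  This is a trivial cofibration in the injective structure, and hence so
  is the transfinite composite $F\to G$.

  For~\ref{item:sieve}, factor $F(\emptyset)\to G(\emptyset)$ as an
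  inclusion $F(\emptyset)\subset E$ followed by a weak equivalence, and
  let $F'$ be $F$ with its value at $\emptyset$ replaced by $E$.  The
  inclusions $F\subset F'$, $F'\times\Sigma\subset F'$ and
  $G\times\Sigma\subset G$ all satisfy~\ref{item:dense}, while
  $F'\times\Sigma\to G\times\Sigma$ is an objectwise equivalence.  Now
  use the 2-out-of-3 property.
\end{proof}

Let $S$ be the singular complex functor, and $\uG(U,X)$ the space of
sections of $X$ over $U$.  The theorem concerns the adjunction
\begin{equation}\label{eq:adj}
  |-|_B\colon\Psh\rightleftarrows\sK/B\;{:}\;S^B
\end{equation}
given by
\[
  |F|_B=\int^{U\in\sB}U\times|F(U)|
  \qquad\text{and}\qquad (S^BX)(U)=S\,\uG(U,X).
\]
Both functors, and the unit, commute with restriction to an open set $U$.
Indeed, $(S^BX)_U=S^U(X_U)$, and the resulting map
$|F_U|_U\to(|F|_B)_U$ is an isomorphism, since both sides preserve
colimits and send $yV\times\Delta^n$ to $(U\cap V)\times\Delta^n$.

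The use of Lemma~\ref{lem:local} in the next proof follows the treatment
of \v{C}ech complexes in~\cite{di}.

\begin{prp}\label{prp:realize}
  The functor $|-|_B$ carries local equivalences between cofibrant
  presheaves to universal $q$-equivalences.
\end{prp}
\begin{proof}
  Fix $g\colon A\to B$.  Since $g^*$ preserves colimits, there is a
  natural map
  \[
    \Phi(F):=\int^{U}|S(g^{-1}U)|\times|F(U)|\too
    \int^{U}g^{-1}U\times|F(U)|=g^*|F|_B.
  \]
  For cofibrant $F$ it is a $q$-equivalence, by the gluing lemma and
  induction over the cells $yU\times\Delta^n$.  So by Ken Brown's lemma
  it suffices to show that $\Phi\colon\Psh\to\sK$ is left Quillen on the
  homotopy sheaf structure.  It is left Quillen on the projective
  structure, because each $|S(g^{-1}U)|$ is a CW complex.

  Let $\Sigma$ be a covering sieve of $U$, and let $C\to\Sigma$ be a
  projective trivial fibration with $C$ cofibrant.  It remains to see
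  that $g^*|C|_B\to g^{-1}U$ is a $q$-equivalence.  For $V\in\Sigma$,
  the map $C_V\to yV$ is a trivial fibration between cofibrant
  presheaves on $V$, hence a simplicial homotopy equivalence.  Its
  realization $(|C|_B)_V\to V$ is therefore a fiberwise homotopy
  equivalence, and it remains one on pulling back to $g^{-1}V$.  Now
  apply Lemma~\ref{lem:local} to the cover of $g^{-1}U$ by these sets.
\end{proof}

\begin{cor}\label{cor:quillen}
  If $B$ is hereditarily $m$-cofibrant, then~\eqref{eq:adj} is a Quillen
  adjunction for the homotopy sheaf and $m$-model structures.  In
  particular, $S^B$ carries $h$-fibrations over $B$ to homotopy sheaves,
  and $q$-equivalences between them to objectwise equivalences.
\end{cor}
\begin{proof}
  The generating projective cofibrations and trivial cofibrations
  realize to $U\times\partial\Delta^n\to U\times\Delta^n$ and
  $U\times\Lambda^n_k\to U\times\Delta^n$.  These are $m$-cofibrations
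  and trivial $m$-cofibrations respectively, as $U$ is cofibrant and the
  $m$-structure is monoidal.  By Proposition~\ref{prp:realize}, the
  adjunction remains Quillen after localizing.
\end{proof}

\section{Constant homotopy sheaves}
\label{sec:constant}

For a simplicial set $K$, let $cK=yB\times K$ be the constant presheaf
with value $K$.  It is cofibrant, and $|cK|_B=B\times|K|$.

\begin{defn}
  A simplicial presheaf $F$ on $B$ is \textbf{constant} if it is
  isomorphic in $\HoSh(B)$ to some $cK$.  It is \textbf{locally
  constant} if $B$ is covered by open sets $U$ for which $F_U$ is
  constant.
\end{defn}

We come now to the main step, which places no condition on the base
space.  Since $\uG(V,B\times T)=\Map(V,T)$, the constant maps define a
map $c(ST)\to S^B(B\times T)$.

\begin{prp}\label{prp:key}
  If $T$ is a simplicial complex, then $c(ST)\to S^B(B\times T)$ is a
  local equivalence.
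\end{prp}
\begin{proof}
  Write $x_a$ for the barycentric coordinate of $x\in T$ at a vertex
  $a$.  The open stars $\{x\mid x_a>0\}$ cover $T$.  Let
  $M(V)\subset\Map(V,T)$ be the subspace of maps whose image lies in
  some open star.  These subspaces form a presheaf, and our map factors
  as
  \[
    c(ST)\too SM\too S^B(B\times T).
  \]

  The second arrow satisfies Lemma~\ref{lem:tests}\ref{item:dense}.  To
  see this, let $s\colon V\times\Delta^n\to T$ and $v\in V$.  By
  compactness, $\{v\}\times\Delta^n$ is covered by finitely many open
  boxes $W_i\times O_i$ with $v\in W_i$, each mapped by $s$ into an open
  star.  Let $W=\bigcap_i W_i$.  For every $t\in\Delta^n$ the set
  $s(W\times\{t\})$ lies in an open star, which says that $s|_W$ is a
  singular simplex of $M(W)$.

  For the first arrow, by Lemma~\ref{lem:tests}\ref{item:sieve} it is
  enough to show that $T\to M(V)$ is a homotopy equivalence when $V$ is
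  nonempty.  If $x,y\in T$ lie in a common open star, define
  $\mu(x,y)\in T$ as in~\cite{milnor} by
  \[
    \mu(x,y)_a=\frac{\min(x_a,y_a)}{\sum_{a'}\min(x_{a'},y_{a'})}.
  \]
  This point lies in the smallest simplex containing $x$, and likewise
  for $y$.  So there is a path $\lambda(x,y,-)$ in $T$ which runs
  linearly from $x$ to $\mu(x,y)$ on $[0,\frac12]$ and from there to $y$
  on $[\frac12,1]$.  The function $\lambda$ is continuous: we are working
  with $k$-spaces, so this can be checked on finite subcomplexes, where
  it is clear.  If $x_a$ and $y_a$ are positive then so is
  $\mu(x,y)_a$, and therefore the path stays in every open star
  containing both $x$ and $y$.

  Now choose $v_0\in V$.  By the last observation, the formula
  \[
    f_t(v)=\lambda\big(f(v),f(v_0),t\big)
  \]
  defines a homotopy $M(V)\times I\to M(V)$, which moves each $f$ to the
  constant map at $f(v_0)$.  Thus evaluation at $v_0$ is a homotopy
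  inverse of $T\to M(V)$.
\end{proof}

\begin{cor}\label{cor:constant}
  Let $B$ be hereditarily $m$-cofibrant.  Then $c(ST)\to S^B(B\times T)$
  is a local equivalence for every space $T$, and the unit
  $cK\to S^B(B\times|K|)$ is a local equivalence for every simplicial
  set $K$.
\end{cor}
\begin{proof}
  Every $T$ receives a $q$-equivalence from a simplicial complex.  Both
  $c(ST)$ and $S^B(B\times T)$ turn $q$-equivalences in $T$ into
  objectwise equivalences, the latter by Corollary~\ref{cor:quillen}.
  This gives the first claim.  For the second, take $T=|K|$ and
  precompose with the objectwise equivalence $cK\to c(S|K|)$.
\end{proof}

\section{The embedding and its essential image}
\label{sec:main}

Throughout this section $B$ is hereditarily $m$-cofibrant, and therefore
so are its open subsets.

\begin{lemma}\label{lem:sections}
  The functor $\bfR S^B\colon\Ho_q(\sK/B)\to\HoSh(B)$ takes locally
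  constant values and reflects isomorphisms.
\end{lemma}
\begin{proof}
  Let $b\in B$.  Choose a homotopy equivalence $u$ from $B$ to a CW
  complex, and let $V$ be the preimage of a contractible open
  neighborhood of $u(b)$.  The inclusion of $V$ in $B$ is nullhomotopic,
  so there is a homotopy $H\colon V\times I\to B$ from it to the
  constant map at $b$.  For an $h$-fibration $Y\to B$ and an open
  $W\subset V$, let $P(W)$ be the space of lifts of $H|_{W\times I}$ to
  $Y$.  Restriction to the two ends gives maps
  \begin{equation}\label{eq:zigzag}
    \uG(W,Y)\longleftarrow P(W)\too\Map(W,Y_b),
  \end{equation}
  natural in $W$ and $Y$.  By the homotopy lifting property, both have
  the right lifting property with respect to every $S^{n-1}\to D^n$, so
  both are $q$-equivalences.  Thus $(S^BY)_V$ is objectwise equivalent
  to $S^V(V\times Y_b)$, which is constant by
  Corollary~\ref{cor:constant}.

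  Now let $f\colon Y\to Y'$ be a map of $h$-fibrations over $B$ such
  that $S^Bf$ is a local equivalence.  Being a map of homotopy sheaves,
  $S^Bf$ is an objectwise equivalence.  By~\eqref{eq:zigzag},
  $\Map(V,f_b)$ is a $q$-equivalence, and hence so is its retract $f_b$.
  This holds for every $b$, so $f$ is a $q$-equivalence by the long exact
  sequences of homotopy groups.
\end{proof}

\begin{lemma}\label{lem:unit}
  The derived unit of~\eqref{eq:adj} is an isomorphism at every locally
  constant object.
\end{lemma}
\begin{proof}
  Let $F$ be a cofibrant, locally constant homotopy sheaf, and put
  $X=|F|_B$.  The derived unit is represented by
  $\eta\colon F\to S^BRX$.

  Let $U$ be any open set on which $F$ is constant.  Since $F_U$ is
  fibrant, there is a local equivalence $\varphi\colon cK\to F_U$ for
  some $K$.  By Proposition~\ref{prp:realize}, its realization
  $U\times|K|\to X_U$ is a universal $q$-equivalence.  Such sets $U$
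  cover $B$, so $X$ is locally trivial.  Proposition~\ref{prp:path} now
  shows that the composite
  \[
    \psi\colon U\times|K|\too X_U\too(RX)_U
  \]
  is a $q$-equivalence between $h$-fibrations over $U$.  By naturality of
  the unit, the square
  \[
    \xymatrix{
      cK \ar[r] \ar[d]_{\varphi} & S^U(U\times|K|) \ar[d]^{S^U\psi}\\
      F_U \ar[r]_-{\eta_U} & (S^BRX)_U
    }
  \]
  commutes.  Its top is a local equivalence by
  Corollary~\ref{cor:constant}, and its right side by
  Corollary~\ref{cor:quillen}.  So $\eta_U$ is a local equivalence of
  homotopy sheaves, and thus an objectwise equivalence.  By
  Lemma~\ref{lem:tests}\ref{item:sieve}, $\eta$ is a local equivalence.
\end{proof}

Following~\cite{shulman}, we call a Quillen adjunction a \textbf{right
Quillen embedding} when its derived counit is an isomorphism, or
equivalently when its right derived functor is full and faithful.

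\begin{thm}\label{thm:main}
  Let $B$ be a compactly generated space whose open subsets have the
  homotopy type of CW complexes.  Then~\eqref{eq:adj} is a right Quillen
  embedding of the $m$-model structure in the homotopy sheaf model
  structure, and the essential image of
  \[
    \bfR S^B\colon\Ho_q(\sK/B)\too\HoSh(B)
  \]
  is the class of locally constant objects.
\end{thm}
\begin{proof}
  The adjunction is Quillen by Corollary~\ref{cor:quillen}.  Write
  $G=\bfR S^B$, and let $\eta$ and $\varepsilon$ be the derived unit and
  counit.  Every $GY$ is locally constant by Lemma~\ref{lem:sections},
  and every locally constant object is in the essential image by
  Lemma~\ref{lem:unit}.  The two lemmas also show that $\eta_{GY}$ is
  invertible.  Since $G\varepsilon_Y\circ\eta_{GY}=1$, so is
  $G\varepsilon_Y$; and since $G$ reflects isomorphisms, so is
  $\varepsilon_Y$.
\end{proof}

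\section{The $ij$-model structure and sectioned spaces}
\label{sec:variants}

In~\cite[\S\S5--6]{shulman} the theorem is also formulated using the
\textbf{$ij$-model structure} on $\sK/B$, constructed in~\cite{ij}.  Its
weak equivalences and fibrations are the maps which $S^B$ carries to
objectwise ones, and the maps $U\times S^{n-1}\to U\times D^n$ generate
its cofibrations.  It follows that restriction to an open set preserves
$ij$-equivalences and $ij$-cofibrant objects.  All objects are fibrant,
so by Whitehead's theorem for model categories an $ij$-equivalence
between $ij$-cofibrant objects is a fiberwise homotopy equivalence.  In
this model, $X$ is called \textbf{locally constant} if $B$ is covered by
open sets $U$ such that $X_U$ is isomorphic in $\Ho_{ij}(\sK/U)$ to a
product.

One can translate Theorem~\ref{thm:main} into this language by Lurie's
Quillen equivalence, but we do not need that result here either.  We
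need only the following observation of Segal~\cite[\S4]{segal}.

\begin{lemma}\label{lem:segal}
  If every open subset of $B$ is paracompact Hausdorff, then $S^BX$ is a
  homotopy sheaf for every space $X$ over $B$.
\end{lemma}
\begin{proof}
  Let $\Sigma=\{U_\alpha\}$ be a covering sieve of $U$, and order its
  indices totally.  Let $C(V)$ be the nerve of the ordered set
  $\{\alpha\mid V\subset U_\alpha\}$.  Then $C\to\Sigma$ is a cofibrant
  replacement, with a cell $yU_\tau\times\Delta^\tau$ for each finite
  nonempty set $\tau$ of indices, where
  $U_\tau=\bigcap_{\alpha\in\tau}U_\alpha$.  By adjointness it suffices
  to show that $|C|_B\to U$ is a fiberwise homotopy equivalence.

  A point of $|C|_B$ is a pair $(b,x)$, where $x$ is a convex combination
  of indices $\alpha$ with $b\in U_\alpha$.  Choose a partition of unity
  $\phi=(\phi_\alpha)$ on $U$ whose closed supports are locally finite
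  and lie in the $U_\alpha$.  We get a section $b\mapsto(b,\phi(b))$ and
  a fiberwise homotopy $(b,(1-t)x+t\phi(b))$.  To check continuity near
  $b_0$, let $\sigma$ be the set of $\alpha$ with
  $b_0\in\operatorname{supp}\phi_\alpha$.  Over a neighborhood of $b_0$
  the section factors through $U_\sigma\times\Delta^\sigma$, and the
  homotopy on the cell $\tau$ factors through
  $U_{\sigma\cup\tau}\times\Delta^{\sigma\cup\tau}$.
\end{proof}

\begin{thm}\label{thm:ij}
  Let $B$ be hereditarily $m$-cofibrant, with all open subsets
  paracompact Hausdorff.  Then the identity of $\sK/B$ is a right Quillen
  embedding of the $m$-model structure in the $ij$-model structure, whose
  essential image is the class of locally constant objects.  Moreover,
  $X$ is locally constant if and only if $S^BX$ is.
\end{thm}
\begin{proof}
  We start with the last claim.  If $X$ is locally constant, so is $S^BX$
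  by Corollary~\ref{cor:constant}.  Conversely, suppose the homotopy
  sheaf $S^U(X_U)$ is constant, and choose a local equivalence
  $cK\to S^U(X_U)$.  By Corollary~\ref{cor:constant}, $S^U$ carries the
  adjunct map
  \begin{equation}\label{eq:triv}
    U\times|K|\too X_U
  \end{equation}
  to a local equivalence of homotopy sheaves, so~\eqref{eq:triv} is an
  $ij$-equivalence.

  The identity is right Quillen by Corollary~\ref{cor:quillen}.  By
  Lemma~\ref{lem:sections}, its derived functor takes locally constant
  values and reflects isomorphisms.  As in Theorem~\ref{thm:main}, it
  remains to show that the derived unit $X\to RX$ is an $ij$-equivalence
  when $X$ is $ij$-cofibrant and locally constant.  In that case the
  maps~\eqref{eq:triv} are fiberwise homotopy equivalences, so $X$ is
  locally trivial.  By Proposition~\ref{prp:path} and
  Corollary~\ref{cor:quillen}, each $U\times|K|\to(RX)_U$ is an
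  $ij$-equivalence, and hence so is $X_U\to(RX)_U$.  Thus
  $S^BX\to S^BRX$ is a local equivalence by
  Lemma~\ref{lem:tests}\ref{item:sieve}, and an objectwise equivalence by
  Lemma~\ref{lem:segal}.
\end{proof}

\begin{cor}
  Theorems~\ref{thm:main} and~\ref{thm:ij} also hold for sectioned spaces
  and pointed presheaves, where local constancy refers to the underlying
  unpointed object.
\end{cor}
\begin{proof}
  In both cases the terminal object is cofibrant and is preserved by the
  left adjoint.  So the pointed adjunction, together with its derived
  unit and counit, is computed on underlying objects.
\end{proof}

\end{document}
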